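\documentclass[pra,10pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Optimal entropy bounds for expectation values and variances of quantum mechanical observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The von Neumann entropy $S$ of a state limits how much an observable can fluctuate in it. Sarkar showed that the variance of an observable $A$ is at most $(S+\Tr\rho^2)\Tr A^2$. We find the best possible coefficient in this inequality, for every dimension $d$ and every value of the entropy. It is the larger of two explicit functions, and it falls from $1/2$ to $1/d$ as the entropy grows. For $d\geq4$ the optimal state and observable change abruptly at a single critical entropy, while for $d\leq3$ there is no such transition. When the purity is also known, we reduce the best coefficient to a maximum over one real parameter. It follows that the product of entropy and uncertainty has the optimal constant $\frac{3\sqrt3}{16}\log_2d+O(1)$, in place of one of order $(\log_2d)^{3/2}$. We also obtain reverse uncertainty relations for $n$ observables which take their overlaps into account and are asymptotically sharp.\\
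\\
{\bf Keywords:} von Neumann entropy; purity; variance; optimal constants; reverse uncertainty relation
\end{abstract}

\maketitle

\section{Introduction}

Entropy depends only on the spectrum of a state, whereas measured statistics depend on the observable as well. How strongly the first constrains the second is an old question. Jaynes \cite{jaynes} answered it for the mean of a completely specified observable, where the extremal states are Gibbs states. Fano's inequality \cite{fano} answers it for the largest probability. The joint range of entropy and purity was found in \cite{ht,bs}, and Harremo\"es \cite{harremoes} extended this to three R\'enyi entropies. Reeb and Wolf \cite{rw} found the largest variance of the particular observable $-\log\rho$.

In 2018 Sarkar \cite{sarkar} gave bounds for a general observable $A$ in dimension $d$. They use only a norm of $A$, the entropy $S$ and the purity $P=\Tr\rho^2$:
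\begin{equation}\label{old}
|\langle A\rangle_\rho|\leq(S+P)\Tr|A|,\qquad \sigma_A^2\leq(S+P)\Tr A^2 .
\end{equation}
From the second he deduced a bound on $\sigma_AS$ and a reverse uncertainty relation. Since $S+P\geq1$, standard results already improve the variance bound. Popoviciu's inequality (see \cite{bd}) gives the coefficient $1/2$. The largest eigenvalue of $\rho$ is another valid coefficient, and Fano's inequality bounds it by a function of $S$.

For observables commuting with $\rho$, the problem concerns the norm of the multinomial covariance matrix \cite{watson}, also known as the softmax Jacobian. Yudin {\it et al.} \cite{yudin} recently bounded this norm by $\lambda_1(1-\lambda_1+\lambda_2)$, where $\lambda_1\geq\lambda_2$ are the two largest probabilities. We will see that none of these estimates gives the true dependence on the entropy.

Reverse uncertainty relations were introduced by Mondal, Bagchi and Pati \cite{mbp} and strengthened in \cite{mp,zheng,abd}. Their right-hand sides involve further moments or matrix elements in the given state. Closer to our setting, Qian, Li and Qiao \cite{qlq} bounded sums of variances through the purity and the Bloch vectors of the observables. Optimal coefficients in {\it lower} bounds on one variance were obtained in \cite{ymk}.

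Here we determine the optimal form of (\ref{old}). The main result is Theorem 3, an explicit formula for the largest variance compatible with a given entropy and a given Hilbert--Schmidt norm. To our knowledge it is new even for classical distributions. Theorem 4 adds the purity, and three corollaries treat the product $\sigma_AS$ and several observables. We begin with two easier bounds, Theorems 1 and 2, whose extremal spectra are those of \cite{harremoes}.

\section{The optimal bounds for the expectation value ($\langle A\rangle_\rho$)}

Let $d\geq2$, and let $\rho$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_d$ with eigenvectors $|1\rangle,\dots,|d\rangle$. With $\log=\log_2$,
\begin{equation}
S=H(\lambda)=-\sum_i\lambda_i\log\lambda_i,\qquad P=\sum_i\lambda_i^2 .
\end{equation}
Call a nonincreasing nonnegative vector {\it flat} if its nonzero entries are equal, except that the last of them may be smaller. Call it {\it peaked} if deleting its first entry leaves a flat vector. A peaked vector thus has the form $(x,y,\dots,y,z,0,\dots,0)$, where some blocks may be absent. For $V>0$ put
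\begin{equation}
\Phi_\lambda(V)=\sum_i\frac{\lambda_i}{V-\lambda_i}.
\end{equation}

\stmt{Lemma 1}{Let $\lambda\in\mathbb R^m$, $m\geq2$, be nonincreasing and nonnegative. Exactly one peaked $\lambda^*\in\mathbb R^m$ has the same values of $\sum\lambda_i$, $\sum\lambda_i^2$ and $\sum\lambda_i\ln\lambda_i$. It satisfies
\begin{equation}
\lambda_1^*\geq\lambda_1,\qquad\lambda_2^*\leq\lambda_2,\qquad\lambda_m^*\leq\lambda_m,\qquad
\Phi_{\lambda^*}(V)\geq\Phi_\lambda(V)\ \text{ for }V>\lambda_1^*.
\end{equation}}

Harremo\"es \cite{harremoes} showed that peaked vectors parametrize the joint range of two R\'enyi entropies and extremize a third. We need the comparisons in the form above, so a proof is given in the Appendix. For a state, $\lambda^*$ depends only on $d$, $S$ and $P$.

\stmt{Theorem 1}{Let $A_+$ and $A_-$ be the positive and negative parts of a Hermitian operator $A=A_+-A_-$. Then
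\begin{equation}
\lambda_d^*\Tr A_+-\lambda_1^*\Tr A_-\leq\langle A\rangle_\rho\leq\lambda_1^*\Tr A_+-\lambda_d^*\Tr A_- .
\end{equation}
Both bounds are attained for all possible values of $S$, $P$ and $\Tr A_\pm$. In particular, the best coefficient in the first inequality of (\ref{old}) is $\lambda_1^*$.}

\pf Lemma 1 gives $\lambda_d^*I\leq\rho\leq\lambda_1^*I$, which implies both bounds. For equality in the upper one, take $\rho$ with spectrum $\lambda^*$, $A_+\propto|1\rangle\langle1|$ and $A_-\propto|d\rangle\langle d|$. For the lower one, exchange the two vectors. \done

When only $S$ is known we use Fano's inequality. For $1\leq r<d$ and $r/d\leq t\leq1$, let $u_r(t)$ have $r$ entries $t/r$ and $d-r$ entries $(1-t)/(d-r)$. With $h$ the binary entropy,
\begin{equation}\label{ur}
H(u_r(t))=h(t)+t\log r+(1-t)\log(d-r).
\end{equation}
This decreases strictly from $\log d$ to $\log r$. For $S\geq\log r$, let $t_r(S)$ be the solution of $H(u_r(t))=S$. Put $t_r(S)=1$ if $S<\log r$ or $r=d$.

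Averaging the first $r$ eigenvalues, and separately the others, cannot lower the entropy. Hence
\begin{equation}\label{fano}
\lambda_1+\dots+\lambda_r\leq t_r(S).
\end{equation}
Equality holds for $u_r(t_r(S))$ if $S\geq\log r$, and for states of rank at most $r$ otherwise.

By (\ref{ur}), $\log d-H(u_r(t))=t\log\frac dr+(1-t)\log\frac d{d-r}-h(t)$. For $r\leq d/2$ the last two terms have a sum in $[-1,1]$, so
\begin{equation}\label{asym}
\left|t_r(S)-\min\left\{1,\frac{\log d-S}{\log(d/r)}\right\}\right|\leq\frac1{\log(d/r)} .
\end{equation}
All constants implied by $O(\cdot)$ below are absolute.

\section{The optimal bounds for the uncertainty of an observable ($\sigma_A$)}

Write $\sigma_A^2=\langle A^2\rangle_\rho-\langle A\rangle_\rho^2$. For $A\geq0$, Ref.~\cite{sarkar} proves $\sigma_A^2\leq(d-1)\langle A\rangle_\rho\Tr A$. The factor $d-1$ has the following optimal replacement.

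\stmt{Theorem 2}{If $A\geq0$, then $\sigma_A^2\leq(1-\lambda_d^*)\langle A\rangle_\rho\Tr A$. No smaller coefficient is valid at the given $d$, $S$ and $P$.}

\pf We have $\langle A^2\rangle_\rho\leq\langle A\rangle_\rho\Tr A$, and $\langle A\rangle_\rho\geq\lambda_d^*\Tr A$ by Theorem 1. This gives the bound. For $A=|\psi\rangle\langle\psi|$ the ratio $\sigma_A^2/(\langle A\rangle_\rho\Tr A)$ equals $1-\langle\psi|\rho|\psi\rangle$. Take $\rho$ with spectrum $\lambda^*$ and let $|\psi\rangle\to|d\rangle$. \done

We turn to general observables. The variance depends only on the traceless part $A_0=A-(\Tr A)I/d$, and $\Tr A_0^2\leq\Tr A^2$. In the eigenbasis of $\rho$, with $\mathbf a=(A_{11},\dots,A_{dd})^T$,
\begin{equation}\label{form}
\sigma_A^2=\sum_{i<j}(\lambda_i+\lambda_j)|A_{ij}|^2+\mathbf a^TC\mathbf a,\qquad C=\diag(\lambda)-\lambda\lambda^T,
\end{equation}
while $\Tr A^2=2\sum_{i<j}|A_{ij}|^2+|\mathbf a|^2$. The quadratic form $\sigma_A^2$ therefore has the eigenvalues $(\lambda_i+\lambda_j)/2$, twice for each $i<j$, together with those of $C$. Let $\mu(\lambda)$ be the largest eigenvalue of $C$. For a fixed state, the best constant in $\sigma_A^2\leq c\Tr A_0^2$, and also in $\sigma_A^2\leq c\Tr A^2$, is
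\begin{equation}\label{c}
c(\lambda)=\max\left\{\tfrac12(\lambda_1+\lambda_2),\ \mu(\lambda)\right\}.
\end{equation}

We need three standard facts about $C$ (cf.\ \cite{watson}).

(a) By interlacing, $\lambda_2\leq\mu\leq\lambda_1$, and the other eigenvalues of $C$ are at most $\lambda_2$. If $\lambda_1>\lambda_2$ then $\mu<\lambda_1$, since equality would require $(1,0,\dots,0)$ to be orthogonal to $\lambda$.

(b) The matrix determinant lemma and $\sum\lambda_i=1$ give $\det(VI-C)=V\Phi_\lambda(V)\prod_i(V-\lambda_i)$. So for $\lambda_2<V<\lambda_1$, the numbers $\mu(\lambda)-V$ and $\Phi_\lambda(V)$ have the same sign.

(c) For $\lambda=u_1(t)$ the eigenvalues of $C$ are $0$, then $(1-t)/(d-1)$ with multiplicity $d-2$, and
\begin{equation}
\mu(u_1(t))=v(t):=\frac d{d-1}\,t(1-t).
\end{equation}

\stmt{Theorem 3}{Every Hermitian $A$ and every state of entropy $S$ satisfy
\begin{equation}\label{main}
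\sigma_A^2\leq\Gamma_d(S)\Tr A_0^2,\qquad
\Gamma_d(S)=\max\left\{\frac{t_2(S)}2,\ \frac d{d-1}\,t_1(S)\bigl(1-t_1(S)\bigr)\right\}.
\end{equation}
For every $d\geq2$ and $0\leq S\leq\log d$, equality holds for some state and some traceless $A\neq0$.

For $d\leq3$ the maximum is always given by the first term. For $d\geq4$ the two terms cross at a single entropy $S_d\in(0,\log d)$. The first gives the maximum below $S_d$ and the second above it.}

\pf The first term is attained by a state with $\lambda_1+\lambda_2=t_2(S)$ and $A=|1\rangle\langle2|+|2\rangle\langle1|$. The second is attained by the spectrum $u_1(t_1(S))$ and $A=|1\rangle\langle1|-I/d$.

For the inequality, by (\ref{fano}) and (\ref{c}) it suffices to show that
\begin{equation}\label{goal}
V:=\mu(\lambda)>\tfrac12t_2(S)\quad\text{implies}\quad V\leq v(t_1(S)).
\end{equation}
For $d=2$ the hypothesis never holds, since $\mu=2\lambda_1\lambda_2\leq1/2$. Let $d\geq3$. Let $p$, in nonincreasing order, maximize $H$ on the compact set of probability vectors with $\mu\geq V$. We will show that $p_2=\dots=p_d$.

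{\it Step 1: the constraint.} Since $H(p)\geq S$, we have
\begin{equation}\label{order}
\tfrac12(p_1+p_2)\leq\tfrac12t_2(S)<V\leq\mu(p)\leq p_1 .
\end{equation}
In particular $p_1>p_2$. Also $\mu(p)=V$, for otherwise a small admixture of the uniform vector would keep $\mu\geq V$ and raise $H$. By (a) and (b), $p_2<V<p_1$ and $\Phi_p(V)=0$. Near $p$, the condition $\mu\geq V$ is the same as $\Phi(V)\geq0$.

{\it Step 2: all entries are positive.} The equation $\Phi_p(V)=0$ forces $p_2>0$. Suppose $p_d=0$. By (\ref{order}), the derivative $\partial\Phi/\partial p_i=V/(V-p_i)^2$ is larger for $i=1$ than for $i=2$. Move weight $\eta$ from $p_2$ to $p_d$, and weight $K\eta$ from $p_2$ to $p_1$. For a large fixed $K$ and small $\eta>0$ this makes $\Phi(V)>0$. It changes $H$ by $\eta\log(1/\eta)$ plus a term of order $\eta$, so $H$ increases. This contradicts the choice of $p$.

{\it Step 3: at most three levels.} Put $w_i=p_i/V$. Then $w$ is an interior local minimum of $\sum w_i\ln w_i$ under the constraints $\sum w_i=1/V$ and $\sum w_i/(1-w_i)=0$. Their gradients are independent, because $(1-w_1)^{-2}>(1-w_2)^{-2}$. So there is a multiplier $\gamma$ such that
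\begin{equation}
\psi(w)=\ln w-\frac\gamma{(1-w)^2}
\end{equation}
takes the same value at all $w_i$. Comparing $w_1$ with $w_2$ gives $\gamma>0$. Hence $\psi$ is strictly concave on $(0,1)$, and $w_2,\dots,w_d$ take at most two values.

Suppose they take two values $y>z$. Then $\psi'(y)<0$. The second-order condition for a minimum is $\sum_i\psi'(w_i)\xi_i^2\geq0$ for all $\xi$ tangent to the constraints. If $y$ occurred twice, the vector $\xi$ with entries $1$ and $-1$ in those places and zeros elsewhere would violate it. Thus $w=(x,y,z,\dots,z)$ with $x>1>y>z>0$, and $x+y<2$ by (\ref{order}).

{\it Step 4: three levels are unstable.} Lemma 2 of the Appendix, with $k=d-2$, shows that no such point is a local minimum. Therefore $p=u_1(t)$ for some $t$. We have $V=v(t)$ by (c), and $t\leq t_1(S)$ by (\ref{fano}).

The two largest entries of $u_1(t)$ have a sum which increases with $t$ and equals $2v(1/2)$ at $t=1/2$. Applying (\ref{fano}) to $u_1(t_1(S))$ therefore shows that
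\begin{equation}\label{half}
t_1(S)>\tfrac12\quad\text{implies}\quad\tfrac12t_2(S)>v(\tfrac12)=\max_tv(t).
\end{equation}
Since $v(t)=V>t_2(S)/2$, we must have $t_1(S)\leq1/2$. The function $v$ increases on $[0,1/2]$, so $V\leq v(t_1(S))$. This proves (\ref{goal}).

The statements on the crossing are Lemma 3 of the Appendix. \done

The two terms describe different sources of fluctuation. Below $S_d$ the best observable acts on two levels and has mean zero. Above $S_d$ it is, up to a shift, a projector which tests for one level standing out from a uniform background. For large $d$, Eq.~(\ref{asym}) gives
\begin{equation}\label{large}
\Gamma_d(S)=\max\left\{\frac\tau2,\ \tau(1-\tau)\right\}+O\!\left(\frac1{\log d}\right),\qquad\tau=1-\frac S{\log d}.
\end{equation}
In particular $S_d/\log d\to1/2$.

To compare with earlier bounds, let $d\to\infty$ with $S=\frac12\log d+O(1)$. The optimal coefficient tends to $1/4$. The coefficient in (\ref{old}) diverges, and the Popoviciu and Fano bounds both give $1/2$. The bound of \cite{yudin}, which covers commuting observables, equals $9/32$ on the spectrum with entries $3/8$, $1/8$ and a uniform remainder. That spectrum has entropy $\frac12\log d+O(1)$, so maximizing their bound at fixed entropy does not yield (\ref{main}).

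Theorem 3 contains the classical inequality $\|\diag(p)-pp^T\|\leq\Gamma_d(H(p))$. This too is attained at every entropy of at least one bit, by (c) and because $\mu=\lambda_1$ whenever $\lambda_1=\lambda_2$.

We now use the same information about the state as (\ref{old}). Let $\Gamma_d(S,P)$ be the smallest constant such that $\sigma_A^2\leq\Gamma_d(S,P)\Tr A_0^2$ for all $A$ and all states of entropy $S$ and purity $P$. It is at most $\Gamma_d(S)$.

\stmt{Theorem 4}{For $d\geq3$, $\Gamma_d(S,P)$ is the maximum of $c(\lambda)$ over those spectra of entropy $S$ and purity $P$ which have the form
\begin{equation}\label{family}
(x,w,y,\dots,y,z,0,\dots,0),\qquad x\geq w\geq y\geq z\geq0 .
\end{equation}
For each $x$ there is at most one such spectrum, so in every dimension this is a maximum over one real parameter.}

\pf The last $d-1$ entries of (\ref{family}) form a peaked vector, so uniqueness follows from Lemma 1.

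Let $\lambda$ maximize $c$ among all spectra with the given $S$ and $P$. Replace $(\lambda_2,\dots,\lambda_d)$ by its peaked vector $(w,y,\dots)$. This preserves $S$ and $P$, and Lemma 1 gives $w\geq\lambda_2\geq y$. After putting $\lambda_1$ and $w$ in order, we obtain a spectrum $\lambda'$ of the form (\ref{family}) with
\[
c(\lambda')\geq\tfrac12(\lambda_1+w)\geq\tfrac12(\lambda_1+\lambda_2).
\]
It remains to show that $c(\lambda')\geq V:=\mu(\lambda)$ when $V>(\lambda_1+w)/2$. In that case (a) gives $\lambda_2\leq w<V<\lambda_1$. By Lemma 1 and (b), $\Phi_{\lambda'}(V)\geq\Phi_\lambda(V)=0$. By (b) again, $\mu(\lambda')\geq V$. \done

Ref.~\cite{sarkar} bounds the product of uncertainty and entropy by $\log d\,\sqrt{\log 2d}\,\sqrt{\Tr A^2}$. The true order of growth is smaller.

\stmt{Corollary 1}{The best constant in $\sigma_AS\leq f_*(d)\sqrt{\Tr A^2}$ is
\begin{equation}
f_*(d)=\max_{0\leq S\leq\log d}S\sqrt{\Gamma_d(S)}=\frac{3\sqrt3}{16}\log d+O(1).
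\end{equation}}

\pf The first equality holds because (\ref{main}) is attained at every $S$. On $[0,1]$, the function $\tau(1-\tau)^2/2$ has maximum $2/27$, and $\tau(1-\tau)^3$ has the larger maximum $27/256$. By (\ref{large}), $(f_*(d)/\log d)^2=27/256+O(1/\log d)$. \done

The reverse uncertainty relations of \cite{sarkar} come from adding or multiplying copies of (\ref{old}). They remain true with $S+P$ replaced by $\Gamma_d(S,P)$, and taking all observables equal shows that they are then optimal. More can be said when the overlaps of the observables are known. We shift and rescale each observable to have trace zero and unit Hilbert--Schmidt norm.

\stmt{Corollary 2}{Let $B_1,\dots,B_n$ be traceless and Hermitian with $\Tr B_j^2=1$. Let $g\in[1,n]$ be the largest eigenvalue of the overlap matrix $G_{jl}=\Tr B_jB_l$. Then
\begin{equation}\label{reverse}
\Bigl(\prod_{j=1}^n\sigma_{B_j}^2\Bigr)^{1/n}\leq\frac1n\sum_{j=1}^n\sigma_{B_j}^2\leq\frac gn\,\Gamma_d(S)+\Bigl(1-\frac gn\Bigr)\frac{t_2(S)}2 .
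\end{equation}
If $n\leq2(d-1)$, the second inequality is attained up to $O(1/\log d)$ for every $S$ and every overlap matrix $G$. For $G=I$ the first can be an equality at the same time.}

\pf The first inequality is that of the arithmetic and geometric means. Let $c_1\geq c_2\geq\dots$ be the eigenvalues of the form (\ref{form}) on traceless operators, with orthonormal eigenvectors $E_k$. Put $m=(\lambda_1+\lambda_2)/2$. By (a), $c_1\geq m\geq c_2$, so
\[
\sigma_{B_j}^2\leq m+(c_1-m)(\Tr E_1B_j)^2 .
\]
Since $\sum_j(\Tr E_1B_j)^2\leq g$, the variances sum to at most $gc_1+(n-g)m$. Now use Theorem 3 and (\ref{fano}).

For sharpness, take the spectrum $u_1(t_1)$ with $t_1=t_1(S)$. Then $c_1\geq v(t_1)$, and $c_k\geq t_1/2$ for all $k\leq2(d-1)$. By (\ref{asym}), $t_1=t_2(S)+O(1/\log d)$. Write $G=U\diag(g_k)U^T$ with $U$ orthogonal and $g_1=g$, and set $B_j=\sum_kU_{jk}\sqrt{g_k}E_k$. These operators have overlap matrix $G$. Their variances sum to $\sum_kg_kc_k$, and $\sum_kg_k=n$, which gives the claim. If $G=I$, we may choose $U$ so that $U\diag(c_1,\dots,c_n)U^T$ has constant diagonal. All the variances are then equal. \done

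When there are more than about $2d$ orthonormal observables, their total variance is governed by $d$ rather than by $n$.

\stmt{Corollary 3}{If $G=I$, then $\sum_j\sigma_{B_j}^2\leq d\,t_{\lceil n/d\rceil}(S)$. For $2d\leq n\leq d^2/4$, the largest value of this sum at entropy $S$ is
\begin{equation}\label{many}
d\left[\min\left\{1,\frac{\log d-S}{\log(d^2/n)}\right\}+O\!\left(\frac1{\log(d^2/n)}\right)\right].
\end{equation}}

\pf The squares of a complete orthonormal Hermitian basis sum to $dI$. Hence $F=\sum_jB_j^2$ satisfies $0\leq F\leq dI$ and $\Tr F=n$. It follows that $\sum_j\sigma_{B_j}^2\leq\Tr\rho F\leq d\sum_{i\leq\lceil n/d\rceil}\lambda_i$, and (\ref{fano}) gives the bound.

Conversely, let $r=\lfloor n/(2d)\rfloor$ and take a state with equality in (\ref{fano}). Include among the $B_j$ the $2r(d-r)\leq n$ off-diagonal eigenvectors of (\ref{form}) which belong to pairs $i\leq r<l$. Their variances sum to $\sum_{i\leq r<l}(\lambda_i+\lambda_l)\geq(d-r)t_r(S)$. Both $r$ and $\lceil n/d\rceil$ are at most $d/2$ and lie within a factor $4$ of $n/d$. So (\ref{asym}) gives (\ref{many}). \done

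\section{Conclusions}

We have found the largest variance which an observable of given Hilbert--Schmidt norm can have at a given entropy. It never increases with the entropy, and from dimension four onwards it passes from one family of extremal states to another at a single critical value. With the purity included, the optimal constant is a maximum over one parameter.

Optimality here refers to bounds which use the stated data. A bound which uses the whole observable, or further moments in the state, can be smaller in a particular case. For several observables with prescribed overlaps we have proved sharpness only asymptotically, and we have not determined the exact optimum in finite dimension.

\section{Appendix}

\noindent{\it Proof of Lemma 1.} The zero vector is trivial, so by scaling we may assume $\sum\lambda_i=1$. Put $Q=\sum\lambda_i^2$.

{\it Existence.} At fixed sum, the sum of squares of a flat vector is a continuous and strictly increasing function of its first entry. So for $s\geq0$ and $s^2/l\leq q\leq s^2$ there is exactly one flat vector in $\mathbb R^l$ with sum $s$ and sum of squares $q$, and it depends continuously on $(s,q)$.

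We use the following theorem \cite{ht,bs}. Among probability vectors in $\mathbb R^m$ with sum of squares $Q$, the flat one has the least entropy, and the one of the form $(x,y,\dots,y)$ with $x\geq y$ has the greatest. Let $x_-$ and $x_+$ be their first entries. Both satisfy
\begin{equation}
\frac{(1-x)^2}{m-1}\leq Q-x^2\leq(1-x)^2 .
\end{equation}
The solutions of the left inequality form an interval with right endpoint $x_+$. So $x_-\leq x_+$, and that inequality holds on $[x_-,x_+]$. The right one holds there too. This is clear if $Q\leq1/2$. Otherwise $x_-\geq Q>1/2$, and $x^2+(1-x)^2$ increases for $x>1/2$.

We obtain a continuous path $(x,\nu(x))$ between the two extremes, with $\nu(x)$ flat and sum of squares $Q$. If $x_-<x_+$, then $\nu_1(x_+)<x_+$. Moreover $\nu_1(x)=x$ only if the whole vector is flat, that is, only at $x_-$. So the path consists of peaked vectors. By continuity one of them, $\lambda^*$, has entropy $H(\lambda)$.

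{\it Comparison.} We use the sign-change method for Chebyshev systems \cite{ks}. Suppose $\lambda\neq\lambda^*$. Let $N(t)$ and $N^*(t)$ count the entries of $\lambda$ and $\lambda^*$ exceeding $t>0$, and put $\Delta=N^*-N$. For absolutely continuous $f$,
\begin{equation}\label{count}
\sum_if(\lambda_i^*)-\sum_if(\lambda_i)=\int f'(t)\Delta(t)\,dt .
\end{equation}
Hence $\Delta$ is orthogonal to $1$, $t$ and $\ln t$. A combination of these functions can be made to change sign at any zero, one or two prescribed points and to vanish nowhere else. So $\Delta$ changes sign at least three times.

Put $y=\lambda_2^*$. On each of $(0,y)$ and $(y,\infty)$, the function $N^*$ takes at most two values, which are consecutive integers. Since $N$ is integer valued and nonincreasing, $\Delta$ cannot pass from positive to negative within either interval. Its signs are therefore exactly $-,+$ on $(0,y)$, followed by $-,+$ on $(y,\infty)$.

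At the fourth sign $N^*=1$ and $N=0$, so $\lambda_1^*>\lambda_1$. This also proves uniqueness, since two different peaked vectors would each have a larger first entry than the other. At the third sign $N^*=1$ and $N\geq2$, so $\lambda_2>y$. If $\lambda_m^*>0$, then $N^*\geq m-1$ on $(0,y)$. At the first sign we then have $N=m$ and $N^*=m-1$, so $\lambda_m>\lambda_m^*$.

Finally let $V>\lambda_1^*$ and $f(t)=t/(V-t)$. Choose $\varphi(t)=f'(t)-\alpha-\beta t-\gamma\ln t$ to vanish at three points separating the four signs of $\Delta$. The function $t\varphi'(t)=2Vt/(V-t)^3-\beta t-\gamma$ is strictly convex on $(0,V)$, so $\varphi'$ has at most two zeros. By Rolle's theorem, the three zeros of $\varphi$ are simple and there are no others. As $\varphi\to+\infty$ at $V$, its signs are $-,+,-,+$. Thus $\int f'\Delta=\int\varphi\Delta\geq0$, and (\ref{count}) gives $\Phi_{\lambda^*}(V)\geq\Phi_\lambda(V)$. \done

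\stmt{Lemma 2}{Let $k\geq1$, $x>1>y>z>0$, $x+y<2$ and
\begin{equation}\label{constraint}
\frac x{1-x}+\frac y{1-y}+\frac{kz}{1-z}=0 .
\end{equation}
Then $(x,y,z)$ is not a local minimum of $E=x\ln x+y\ln y+kz\ln z$ subject to (\ref{constraint}) and a fixed value of $x+y+kz$.}

\pf Put $X=1/(x-1)$, $Y=1/(1-y)$ and $Z=1/(1-z)$, so that $X>Y>Z>1$. Define
\begin{gather*}
D=X-Y,\qquad M=X+Y,\qquad W=Y+Z,\\
a=Y^2-Z^2,\qquad b=X^2-Y^2=DM,\qquad\varepsilon=D-Z=X-W,\qquad\kappa=1+2/k .
\end{gather*}
The constraint (\ref{constraint}) reads $D+2=k(Z-1)$. Equivalently, $Z-D/k=\kappa$, or $D(1-1/k)=\varepsilon+\kappa$.

Consider the curve through the given point defined by
\begin{equation}
\dot x=a,\qquad\dot y=-(a+b),\qquad\dot z=b/k .
\end{equation}
It preserves $x+y+kz$. It also preserves (\ref{constraint}), because $X^2a+Z^2b=Y^2(a+b)$. Along it,
\begin{equation}\label{dots}
\dot X=-X^2a,\qquad\dot Z=\frac{Z^2b}k,\qquad\dot D=Z^2b,\qquad\dot W=-X^2a-Z^2b\Bigl(1-\frac1k\Bigr).
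\end{equation}
Let $L(p,q)=(p-q)/\ln(p/q)$ be the logarithmic mean, which satisfies $L(p,q)\leq(p+q)/2$. Using $x-y=M/(XY)$ and $y-z=a/(YZW)$, we find
\begin{equation}
\dot E=a\ln\frac xy-b\ln\frac yz=(1-R)\,a\ln\frac xy,\qquad R=\frac{DX\,L(x,y)}{ZW\,L(y,z)} .
\end{equation}
At a local minimum we would have $R=1$ and $\ddot E=-\dot R\,a\ln(x/y)\geq0$. It therefore suffices to show that $R=1$ implies $\dot R>0$.

Assume $R=1$ at the given point. For $L=L(p,q)$ with $p>q$, differentiation gives
\begin{equation}
\frac{\dot L}L=\frac{\dot p}{2p}+\frac{\dot q}{2q}+\frac{\frac12(p+q)-L}{p-q}\Bigl(\frac{\dot p}p-\frac{\dot q}q\Bigr).
\end{equation}
Apply this to both means in $R$. We have $\dot x/x-\dot y/y>0$ and $\dot z/z-\dot y/y>a=(y-z)YZW$. Hence $\dot R\geq T+\delta$, where
\begin{equation}
T=\frac{\dot D}D-\frac{\dot Z}Z+\frac{\dot X}X-\frac{\dot W}W+\frac{\dot x}{2x}-\frac{\dot z}{2z},\qquad
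\delta=YZW\Bigl(\frac{y+z}2-L(y,z)\Bigr)\geq0 .
\end{equation}
By (\ref{dots}), the first two terms of $T$ sum to $\kappa ZM$. The next two sum to $X(Y-Z)\varepsilon+Z^2M(\varepsilon+\kappa)/W$. Since $x=(X+1)/X$ and $kz=(D+2)/Z$, we get
\begin{equation}\label{T}
T=ZM\Bigl(\kappa-\frac D{2(D+2)}\Bigr)+X(Y-Z)\varepsilon+\frac{Z^2M(\varepsilon+\kappa)}W+\frac{aX}{2(X+1)} .
\end{equation}
If $\varepsilon\geq0$, then $T>0$ because $\kappa>1$, and we are done.

Let $\varepsilon<0$. The equation $R=1$ gives $ZW\,L(y,z)\leq DX(x+y)/2$. We also have the identities
\[
YZ(y+z)=2YZ-W,\qquad XY(x+y)=2XY-D,\qquad ZW-DX=-\varepsilon(X+Z).
\]
Together these yield
\begin{equation}\label{delta}
\delta\geq W\Bigl(YZ-\frac W2\Bigr)-D\Bigl(XY-\frac D2\Bigr)=-\varepsilon Y(X+Z)-\frac{W^2}2+\frac{D^2}2 .
\end{equation}
Add (\ref{T}) and (\ref{delta}), using $X(Y-Z)-Y(X+Z)=-ZM$ and $(a-W^2)/2=-ZW$:
\begin{equation}
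T+\delta\geq ZM\left[\kappa\Bigl(1+\frac ZW\Bigr)-\frac{\varepsilon Y}W-\frac12+\frac1{D+2}\right]-ZW-\frac a{2(X+1)}+\frac{D^2}2 .
\end{equation}
Since $\kappa>1$ and $\varepsilon<0$, this implies
\begin{equation}
T+\delta>\left[ZM\Bigl(\frac12+\frac ZW\Bigr)-ZW\right]+\left[\frac{ZM}{D+2}-\frac a{2(X+1)}\right].
\end{equation}
We have $M>2Y>W$, so the first bracket exceeds $ZY+Z^2-ZW=0$. In the second, $D<Z$ and $Z>1$ give $ZM/(D+2)>2Y/3$, while $a/(2(X+1))<Y/2$. Both brackets are positive, so $\dot R>0$. \done

\stmt{Lemma 3}{If $d\leq3$, then $t_2(S)/2\geq v(t_1(S))$ for all $S$. If $d\geq4$, there is $S_d\in(0,\log d)$ such that $t_2(S)/2-v(t_1(S))$ is positive for $S<S_d$ and negative for $S_d<S<\log d$.}

\pf For $d=2$ we have $t_2=1$ and $v\leq1/2$. Let $d\geq3$. By (\ref{half}) we need only consider $t=t_1(S)\in[1/d,1/2]$. As $t$ runs over this interval, $S$ decreases and $V=v(t)$ increases from $1/d$ to $V_*=v(1/2)$.

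Let $s_1(V)$ and $s_2(V)$ be the entropies of $u_1(t)$ and $u_2(2V)$, taken with natural logarithms. Then $v(t_1(S))-t_2(S)/2$ has the sign of $s_1-s_2$. At $V=1/d$ we have $s_1=s_2$. At $V_*$ we have $s_1<s_2$, because $u_2(2V_*)$ arises from $u_1(1/2)$ by averaging its first two entries.

Put $q=(d-1)t/(1-t)\in[1,d-1]$, so that $V=dq/(q+d-1)^2$. Let $\theta=1/(d(d-2))$ and $\chi=\ln(1+\theta(q-1)^2)$. For $1<q<d-1$,
\[
s_1'(V)=-\frac{(d-1)(d-1+q)}{d(d-1-q)}\ln q,\qquad
s_2'(V)=-2\ln\frac{(d-2)V}{1-2V}=-2\ln q+2\chi .
\]
Therefore
\begin{equation}\label{slope}
\frac{s_1'-s_2'}{\ln q}=2-\frac{2\chi}{\ln q}-\frac{(d-1)(d-1+q)}{d(d-1-q)} .
\end{equation}
The derivative of $\chi$ with respect to $\ln q$ is $2\theta q(q-1)/(1+\theta(q-1)^2)$. The derivative of this expression in $q$ has the sign of $2q-1-\theta(q-1)^2$, which is positive because $\theta(q-1)^2<1$. So $\chi$ is convex in $\ln q$ and vanishes at $q=1$, and $\chi/\ln q$ is increasing.

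It follows that (\ref{slope}) decreases strictly, from $(d-3)/(d-2)$ as $q\to1$ to $-\infty$ as $q\to d-1$. For $d=3$ this gives $s_1<s_2$ on $(1/d,V_*]$. For $d\geq4$, the difference $s_1-s_2$ first increases from zero and then decreases to a negative value. It thus has exactly one zero in $(1/d,V_*)$, and the corresponding entropy is $S_d$. \done

\end{document}
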